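\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\Et}{E_{\mathrm{test}}}
\newcommand{\EG}{E_{\mathrm{G}}}

\title{Test Error of Random Features Regression on Arbitrary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a deterministic equivalent for the empirical test error of random features ridge regression, conditionally on the data, without assuming that the data matrices have bounded operator norm. It applies to every bounded dataset, in any dimension, that is split at random into a training set and a test set. It also applies to deterministic test sets under a relative boundedness condition. The equivalent comes from a nonlinear Dyson equation and in general is not determined by the second moments of the features. For $n$ samples and $d$ features, we show that the Gaussian formula of Latourelle-Vigeant and Paquette extends from $\|X\|^2=O(1)$ to $\|X\|^2=o(n/\log d)$, and that it can fail at $n/\log d$. With Gaussian weights our main result holds for every uniformly continuous activation, whereas for the sign activation no deterministic equivalent need exist.
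\end{abstract}

\section{Introduction}

A random features model \cite{RR} is a two-layer network whose first layer is drawn at random and whose second layer is fitted by ridge regression. Since the weights supply randomness of their own, one can hope to compute the error of the model on a given dataset without any statistical model for the data. Louart, Liao and Couillet \cite{LLC} did this for the training error and conjectured a formula for the test error. Latourelle-Vigeant and Paquette \cite[Theorem 2.3]{LP} proved the formula for centered features in the proportional regime. It involves only second moments of the features, and so expresses a Gaussian equivalence principle.

Both works assume that the $n\times n_0$ data matrix $X$ has bounded operator norm. For inputs of length of order one, this forces $n_0\gtrsim n$ and forces most pairs of inputs to be almost orthogonal. If the inputs have a common mean of order one, or form a few separated classes, or lie in a fixed dimension, then $\|X\|$ is of order $\sqrt n$. In that case the Lipschitz constant of a feature vector is $\sqrt n$ times larger than the existing proofs permit, and its quadratic forms do not concentrate.

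\subsection{Main Contributions}

We replace the bound on $\|X\|$ by a bound on the average squared length of the inputs. Theorem~\ref{thm:law} is an anisotropic global law under this condition, and Theorem~\ref{thm:test} is the deterministic equivalent of the test error. Neither requires centering or restricts the input dimension. Corollary~\ref{cor:gauss} recovers \cite[Theorem 2.3]{LP} and extends it to $\|X\|^2=o(n/\log d)$. Proposition~\ref{prop:sharp} shows that this range cannot be enlarged, and gives counterexamples when our main hypotheses are dropped.

The proofs rest on two observations. First, Gaussian isoperimetry prevents a linear form in the features from drawing its second moment from a few large values, even when the form is only $O(1)$-Lipschitz. This is enough to make the resolvent concentrate. Second, the deterministic equivalent is the exact test error of another ridge regression problem, posed in a Hilbert space. Inequalities for ridge regression therefore apply to the random error and to its equivalent alike.

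\subsection{Notation}

We write $\|\cdot\|$ for Hilbert space and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the Loewner order. Limits are taken as the number of features $d$ tends to infinity, and $d$ is assumed large in all estimates. The standard Gaussian measure is $\gamma$, and
\[
 \mu=d\gamma,\qquad r=\sqrt{\log d},
\]
so that $\mu$ has total mass $d$. Constants $c,C>0$ depend only on the fixed parameters of Section~\ref{sec:assumptions} and may change between occurrences.

\subsection{Organization}

Section~\ref{sec:main} states the results and Section~\ref{sec:related} compares them with earlier work. Sections~\ref{sec:dyson}, \ref{sec:law} and \ref{sec:test} treat the Dyson equation, the anisotropic law and the test error. Section~\ref{sec:conclusion} lists what remains open. Appendix~\ref{app:prelim} contains two Gaussian estimates and Appendix~\ref{app:examples} the counterexamples.

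\section{Main Results}\label{sec:main}

\subsection{Dyson Equation for Features without Concentration}

Let $X\in\R^{n\times n_0}$ and $\hat X\in\R^{\hat n\times n_0}$ hold the training and test inputs as rows. Let $y$ and $\hat y$ be the vectors of labels divided by $\sqrt n$ and $\sqrt{\hat n}$. Given $z\sim\mathcal N(0,I_m)$, a map $\varphi:\R^m\to\R^{n_0}$ and an activation $\sigma$ acting entrywise, put
\[
 w=\varphi(z),\qquad a=n^{-1/2}\sigma(Xw),\qquad \hat a=\hat n^{-1/2}\sigma(\hat Xw).
\]
The columns $(a_j,\hat a_j)$ of $A$ and $\hat A$ are $d$ independent copies of $(a,\hat a)$. For a ridge parameter $\delta>0$, the resolvent and the mean squared test error are
\[
 Q=(AA^\top+\delta I)^{-1},\qquad \Et=\|\hat y-\hat AA^\top Qy\|^2 .
\]
In the proportional regime this normalization differs from that of \cite{LP} by bounded rescalings of $\delta$ and the labels. The Dyson equation we use is
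\begin{equation}\label{eq:dyson}
 M=\Big(\delta I+d\,\E\frac{aa^\top}{1+a^\top Ma}\Big)^{-1}.
\end{equation}
Unlike in the usual equation, the leverage $a^\top Ma$ is not replaced by its mean. We attach two further matrices to $M$:
\begin{equation}\label{eq:PiV}
 \Pi=d\,\E\frac{\hat aa^\top M}{1+a^\top Ma},\qquad
 V=d\,\E\Big[\frac{\|\hat a-\Pi a\|^2+a^\top Va}{(1+a^\top Ma)^2}\,Maa^\top M\Big].
\end{equation}

\begin{proposition}[Existence and uniqueness]\label{prop:exist}
If $a$ and $\hat a$ are square integrable, then \eqref{eq:dyson} has exactly one positive semidefinite solution. The linear equation for $V$ has exactly one symmetric solution, and $V\succeq0$.
\end{proposition}

\subsection{Assumptions}\label{sec:assumptions}

The numbers $\delta$, $\kappa\ge1$ and $L_\eta$ below are fixed. Everything else may depend on $d$.

\begin{itemize}
\item[(C1)] \emph{Size.} The map $\varphi$ is $\kappa$-Lipschitz, and $\|X\|_F^2/n$, $\|\hat X\|_F^2/\hat n$, $\E\|a\|^2$, $\E\|\hat a\|^2$, $\|y\|$ and $\|\hat y\|$ are at most $\kappa$.
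\item[(C2)] \emph{Uniform continuity.} For every $\eta>0$ we have $|\sigma(s)-\sigma(s')|\le\eta+L_\eta|s-s'|$ on $\R^2$. In addition, $\varphi$ is affine, or $\sigma$ is $\kappa$-Lipschitz, or $|\sigma|\le\kappa$.
\item[(C3)] \emph{Test set.} One of the following holds.
 \begin{itemize}
 \item[(a)] \emph{Random split.} The training set is a uniformly random subset of size $n$ of a fixed pool of $n+\hat n$ labelled points, chosen independently of the weights. The test set is its complement. Each input in the pool satisfies $\|x\|\le\kappa$ and $\E\sigma(x^\top w)^2\le\kappa$. Also $d\le\kappa n$ and $\kappa^{-1}\le\hat n/n\le\kappa$.
 \item[(b)] \emph{Relative boundedness.} Both sets are deterministic, and some deterministic matrix $H$ satisfies $\|H\|\le\kappa$ and $\E\|\hat A-HA\|^2\le\kappa$.
 \end{itemize}
\end{itemize}

When $\E w=0$ and $\sigma(0)$ is bounded, the second moment bounds on the features follow, with a larger $\kappa$, from the bounds on the inputs. Condition (a) places no restriction on the geometry of the data. By conditioning on the unordered sample, it covers independent observations from any distribution with bounded inputs and labels. Condition (b) places no restriction on $n$ or $\hat n$. Taking $H=0$ gives the boundedness hypothesis on $\hat A$ in \cite{LP}, and taking $H=I$ covers the training error.

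\subsection{Anisotropic Global Law}

\begin{theorem}[Anisotropic law for arbitrary data]\label{thm:law}
Assume \textup{(C1)} and \textup{(C2)}. There is a sequence $\varepsilon_d\to0$, depending only on the fixed parameters, such that for every deterministic $u\in\R^n$,
\[
 \big(\E\,|u^\top(Q-M)u|^2\big)^{1/2}\le\varepsilon_d\,u^\top Mu .
\]
If $\sigma$ is $\kappa$-Lipschitz, we may take $\varepsilon_d=C(\log d)^{-1/8}$. If in addition $\varphi$ is affine or $|\sigma|\le\kappa$, we may take $\varepsilon_d=C(\log d)^{-1/2}$.
\end{theorem}

The error is relative, so the theorem is also informative along diverging eigenvalues of $AA^\top$. We prove it by showing that $Q$ concentrates, that its mean almost solves \eqref{eq:dyson}, and that \eqref{eq:dyson} is stable. The last two steps use the fact that almost no feature vector is far from all the others.

\subsection{Empirical Test Error}

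\begin{theorem}[Test error]\label{thm:test}
Assume \textup{(C1)--(C3)} and put
\[
 \bar E=\|\hat y-\Pi y\|^2+y^\top Vy .
\]
Then $\Et-\bar E\to0$ in probability. More precisely, $\Et-\bar E=O_{\Prob}(\sqrt{\varepsilon_d})$.
\end{theorem}

The expectations in \eqref{eq:dyson} and \eqref{eq:PiV} are over the weights only. Under (C3a), $\bar E$ is computed from the realized split, and the probability refers to the weights and the split together.

\subsubsection{The range of Gaussian equivalence}

Let $K=\E aa^\top$, and let $\alpha>0$ and $M_0$ solve $\alpha=(1+\tr KM_0)^{-1}$ and $M_0=(\delta I+d\alpha K)^{-1}$. Define
\begin{gather*}
 \Pi_0=d\alpha\,\E[\hat aa^\top]M_0,\qquad
 \beta=\frac{\alpha^2\,\E\|\hat a-\Pi_0a\|^2}{1-d\alpha^2\tr\big((KM_0)^2\big)},\\
 \EG=\|\hat y-\Pi_0y\|^2+d\beta\,y^\top M_0KM_0y .
\end{gather*}
These result from replacing $a^\top Ma$ and $\|\hat a-\Pi a\|^2+a^\top Va$ by their means in \eqref{eq:dyson} and \eqref{eq:PiV}. Expanding the numerator of $\beta$ with $d\alpha M_0KM_0=M_0-\delta M_0^2$ shows that $\EG$ is the formula of \cite{LLC,LP}. Our $\alpha$ has the opposite sign to that of \cite{LP}.

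\begin{corollary}\label{cor:gauss}
Assume \textup{(C1)} and \textup{(C3b)}, and let $\sigma$ be $\kappa$-Lipschitz. If
\[
 \|X\|^2/n+\|\hat X\|^2/\hat n=o(1/\log d),
\]
then $\Et-\EG\to0$ almost surely.
\end{corollary}

This contains \cite[Theorem 2.3]{LP}. There $\|X\|$, $\|\hat X\|$ and $\E\|\hat A\|$ are bounded and the features are centered, so the Gaussian Poincar\'e inequality bounds $\E\|a\|^2$, $\E\|\hat a\|^2$ and $\E\|\hat A\|^2$.

\subsubsection{Sharpness}

\begin{proposition}\label{prop:sharp}
There are examples with affine $\varphi$ and the following properties.
\begin{itemize}
\item[(i)] Conditions \textup{(C1)--(C3)} hold, $\sigma$ is the ReLU, the inputs are orthonormal vectors shifted by a common unit vector, and $\Et$ and $\EG$ have different limits.
\item[(ii)] The hypotheses of Corollary~\ref{cor:gauss} hold, except that $\hat X=X$ and $\|X\|^2\sim n/\log d$, and $\Et-\EG$ does not tend to zero in probability.
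\item[(iii)] The rate $(\log d)^{-1/2}$ in Theorem~\ref{thm:law} is attained.
\item[(iv)] The test error has no deterministic equivalent when just one hypothesis of Theorem~\ref{thm:test} is changed, in any of three ways: $\delta=1/\log d$, or $\sigma=\operatorname{sign}$, or \textup{(C3)} is omitted.
\end{itemize}
\end{proposition}

\section{Related Work}\label{sec:related}

\subsection{Conjugate Kernel and Anisotropic Laws}

For deterministic inputs, the resolvent of $AA^\top$ is studied in \cite{LLC,Chouard} under an operator norm bound and in \cite{FW} under approximate orthogonality. Fan, Ma, Paquette and Wang \cite{FMPW} and Ma and Misiakiewicz \cite{MaMi} prove anisotropic laws for general independent columns whose quadratic forms concentrate. Their estimates are much more precise than Theorem~\ref{thm:law} where they apply. Their hypothesis fails in our setting, and so does their formula.

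\subsection{Dyson Equations and Gaussian Equivalence}

Equations in which the leverage varies from column to column are classical for radial mixtures \cite{MP}, and are known for Gaussian mixtures \cite{BGC} and for columns with different covariances \cite{Louart}. An equation of the type \eqref{eq:dyson} also arises in the non-rigorous theory of learning curves of Malzahn and Opper \cite{MO}. Gaussian equivalence for random features on isotropic data is proved in \cite{MM,HL}. It is known to fail for spiked weights \cite{Dandi} and in the quadratic scaling regime \cite{Wen}, where it is repaired by conditioning on a low-dimensional subspace. Thus we claim neither the form of \eqref{eq:dyson} nor the possibility of non-Gaussian behavior as new. Our contribution is its validity for all data, with no mixture structure or distinguished subspace to condition on.

\subsection{Test Error of Random Features}

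The closest results are \cite{LP} and, for random Fourier features, \cite{LCM}. Schr\"oder, Dmitriev, Cui and Loureiro \cite{SDCL} treat random data and centered, concentrated features. The dimension-free equivalents of \cite{CM,DLM} allow decaying spectra and give polynomial rates, but they assume concentration properties of the whitened features. No such assumption is made here.

\section{Properties of the Dyson Equation}\label{sec:dyson}

Dividing $(a,\hat a)$ by $\sqrt\delta$ multiplies $Q$, $M$ and $M_0$ by $\delta$ and leaves $\Pi$, $V$ and the three errors unchanged. We therefore set $\delta=1$ in Sections~\ref{sec:dyson}--\ref{sec:test}. For $N\succeq0$ define
\[
 \F(N)=\Big(I+\int\frac{aa^\top}{1+a^\top Na}\dmu\Big)^{-1}.
\]

\subsection{Existence and Uniqueness}

We use a standard monotonicity argument, as in \cite{Yates}.

\begin{lemma}\label{lem:compare}
Let $s>0$ and $N_1,N_2\succeq0$. If $N_1\preceq s\F(N_1)$ and $N_2\succeq s\F(N_2)$, then $N_1\preceq N_2$. The equation $N=s\F(N)$ has a unique solution $M^{(s)}\succeq0$.
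\end{lemma}

\begin{proof}
The map $\F$ is continuous and order preserving. It satisfies $0\prec\F(N)\preceq I$, and $\F(\lambda N)\prec\lambda\F(N)$ for $\lambda>1$. In particular $N_2\succ0$. Let $\lambda$ be minimal with $N_1\preceq\lambda N_2$. If $\lambda>1$, then $N_1\preceq s\F(\lambda N_2)\prec\lambda N_2$, which contradicts minimality. This proves comparison and uniqueness. The iterates of $s\F$ starting from $0$ increase and are bounded, so they converge to a solution.
\end{proof}

For $M=M^{(s)}$, write $q=a^\top Ma$ and define a positivity-preserving map on symmetric matrices by
\[
 \cS(N)=\int\frac{a^\top Na}{(1+q)^2}\,Maa^\top M\dmu .
\]
The equation for $M$ gives
\begin{equation}\label{eq:ward}
 sM=M^2+\int\frac{Maa^\top M}{1+q}\dmu,\qquad
 (s-\cS)(M)=M^2+\int\frac{Maa^\top M}{(1+q)^2}\dmu .
\end{equation}
Hence $\cS(M)\prec sM$. So $\cS$ has spectral radius less than $s$, and $(s-\cS)^{-1}$ preserves positivity. At $s=1$, the unique solution of the equation for $V$ is
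\begin{equation}\label{eq:series}
 V=\sum_{k\ge0}\cS^k(V_0),\qquad V_0=\int\frac{\|\hat a-\Pi a\|^2}{(1+q)^2}\,Maa^\top M\dmu .
\end{equation}
This proves Proposition~\ref{prop:exist}.

\subsection{Stability}

For $t\ge1$, let $\Omega$ be the set of $z$ such that
\[
 \mu\{z':\|a(z')-a(z)\|\le t\}\ge(1+t+\|a(z)\|)^2 .
\]
We call $t$ an \emph{isolation radius} if $\int_{\Omega^c}(1+\|a\|^2)\dmu\le1/4$.

\begin{lemma}\label{lem:stable}
Let $t$ be an isolation radius, $0\le\zeta\le\log2$ and $N\succeq0$. If $e^{-\zeta}\F(N)\preceq N\preceq e^\zeta\F(N)$, then $e^{-Ct\zeta}M^{(1)}\preceq N\preceq e^{Ct\zeta}M^{(1)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compare}, $N$ lies between the solutions with $s=e^{-\zeta}$ and $s=e^{\zeta}$. Let $M=M^{(s)}$ with $1/2\le s\le2$. The implicit function theorem, applied to $sM^{-1}=\F(M)^{-1}$, gives $\partial_sM=(s-\cS)^{-1}(M)$. It suffices to prove that $\partial_sM\preceq72tM$.

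Fix $z\in\Omega$, and let $\bar a$ be the average of $a(z')$ over $D=\{z':\|a(z')-a(z)\|\le t\}$. As $M\preceq2I$, we have $1+q\le2\mu(D)$ on $D$. Jensen's inequality gives $sM^{-1}\succeq\bar a\bar a^\top/2$, so $\bar a^\top M\bar a\le4$. At the point $z$,
\[
 q=(a-\bar a)^\top Ma+\bar a^\top Ma\le t\|Ma\|+2\sqrt q .
\]
Thus $q\le2t\|Ma\|+4$, and $1+q\le6t(1+\|Ma\|^2)$ on $\Omega$. Using \eqref{eq:ward}, and $Maa^\top M\preceq qM$ on $\Omega^c$, we obtain
\begin{align*}
 (s-\cS)(3M-M^2)&=(3-s)M^2+\int\frac{3+\|Ma\|^2}{(1+q)^2}\,Maa^\top M\dmu\\
 &\succeq\frac1{6t}\Big(M^2+\int_\Omega\frac{Maa^\top M}{1+q}\dmu\Big)
 \succeq\frac{s-1/4}{6t}\,M\succeq\frac{M}{24t}.
\end{align*}
Applying $(s-\cS)^{-1}$ finishes the proof.
\end{proof}

From now on $M$, $q$ and $\cS$ refer to $s=1$. The next, much cruder, estimate allows an exponentially small truncation.

\begin{lemma}\label{lem:crude}
Suppose that $(a,\hat a)$ and $(a',\hat a')$ have norms with bounded moments of every order, and that they agree outside a set of $\mu$-mass $\omega\le1$. If $\|y\|,\|\hat y\|\le\kappa$, then $|\bar E-\bar E'|\le d^C\sqrt\omega$.
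\end{lemma}

\begin{proof}
Let $D$ be the set where they agree, and let $M''$ solve the equation for $a1_D$. Lemma~\ref{lem:compare} gives $M\preceq M''$, so $q\le q''$ on $D$. Since $\tr(I-M)=\int q/(1+q)\dmu$, we get $\tr(M''-M)\le\omega$. The same holds for $M'$, so $\|M-M'\|\le\omega$ and $|q-q'|\le\omega\|a\|^2$ on $D$. Together with Cauchy--Schwarz on $D^c$, this shows that $\Pi$, $V_0$ and $\cS$ change by at most $d^C\sqrt\omega$ in norm. Their norms are at most $d^C$.

Finally, $M\succeq I/(Cd)$ and \eqref{eq:ward} give $I\preceq Cd^2(1-\cS)(M)$. By positivity $\|(1-\cS)^{-1}\|\le Cd^2$, and likewise for $\cS'$. The resolvent identity then gives $\|V-V'\|\le d^C\sqrt\omega$.
\end{proof}

\section{Proof of the Global Anisotropic Law}\label{sec:law}

Let $Y$ be the vector $(n^{-1/2}Xw,\hat n^{-1/2}\hat Xw)$ multiplied by a small constant. After rescaling $\varphi$ and enlarging the numbers $L_\eta\ge1$, we have $Y=B\varphi(z)$ with $\varphi$ a $1$-Lipschitz map and $\|B\|_F\le1$, and
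\begin{equation}\label{eq:structure}
 \|a(z)-a(z')\|\le\eta+L_\eta\|Y(z)-Y(z')\|\quad(\eta>0),\qquad \E\|a\|^2\le C .
\end{equation}
We use only \eqref{eq:structure} and the alternative in (C2): $\varphi$ is affine, or $L_\eta$ is bounded, or $\|a\|$ is bounded. The proof therefore applies to the stacked vectors $(a,\sqrt s\,\hat a)$ as well, uniformly in $s\in[0,1]$.

Put $\epsilon=\inf_{\eta>0}(\eta+4L_\eta/r)$. Then $4/r\le\epsilon\to0$, and $\epsilon\le C/r$ if $\sigma$ is Lipschitz. Moreover
\begin{equation}\label{eq:modulus}
 \|a(z)-a(z')\|\le\epsilon\quad\text{whenever }\|z-z'\|\le4/r .
\end{equation}

\subsection{Isolation Radius}

\begin{lemma}\label{lem:isolation}
There is an isolation radius $t\le Cr^{3/8}$. If $\varphi$ is affine or $\|a\|$ is bounded, there is one with $t\le C$.
\end{lemma}

\begin{proof}
If $\|a\|$ is bounded, take $t=1+2\sup\|a\|$. Otherwise let
\[
 J_\tau=\big\{z:\mu\{z':\|Y(z')-Y(z)\|\le\tau\}<e^r\big\}.
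\]
It is enough to find $\tau$ of the stated order with $\mu(J_\tau)\le e^{-r}$. Indeed, for $t=1+L_1\tau$ we then have $\Omega^c\subset J_\tau\cup\{\|a\|>Cr\}$, and Lemma~\ref{lem:tail} applies.

\emph{Affine $\varphi$.} We combine isoperimetry with the Cameron--Martin formula, as in the study of Gaussian samples \cite{Goodman}. Write $Y=B'z+Y(0)$ with $\|B'\|_F\le1$. The symmetric set $D=\{\|B'z\|\le7\}$ has $\gamma(D)\ge48/49>\Phi(2)$, where $\Phi$ is the normal distribution function. For $\|h\|\le\sqrt2r-1$,
\[
 \mu(h+D)=d\,e^{-\|h\|^2/2}\int_D\cosh(h^\top z)\,\mathrm d\gamma\ge e^r .
\]
The image of $h+D$ under $Y$ has diameter at most $14$, so $J_{14}$ meets none of these translates. By isoperimetry, $\mu(J_{14})\le d(1-\Phi(\sqrt2r+1))\le e^{-r}$.

\emph{General $\varphi$.} Let $P$ project onto the first $k=\lceil r^{5/4}\rceil$ left singular vectors of $B$, with $P=I$ if there are fewer. Then $(I-P)Y$ is $k^{-1/2}$-Lipschitz, and $\E\|Y-\E Y\|^2\le1$ by the Poincar\'e inequality. By Gaussian concentration, outside a set of $\mu$-mass $2/d$,
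\[
 \|Y-\E Y\|\le1+2r,\qquad\|(I-P)(Y-\E Y)\|\le1+2r/\sqrt k .
\]
This region can be cut into $(Cr)^k$ cells of diameter at most $\tau_0=3+4r/\sqrt k$. If a cell meets $Y(J_{\tau_0})$, its preimage has $\mu$-mass below $e^r$. Hence $\mu(J_{\tau_0})\le e^{2k\log r}=d^{o(1)}$. The $s$-neighborhood of $J_{\tau_0+s}$ lies in $J_{\tau_0}$. With $s=r^{3/8}$, Lemma~\ref{lem:expand} gives
\[
 \mu(J_{\tau_0+s})\le\exp\big(2k\log r-r^{11/8}/2\big)\le e^{-r}.\qedhere
\]
\end{proof}

\subsection{Concentration}

Let $S_-=\sum_{j\ge2}a_ja_j^\top$, $Q_-=(I+S_-)^{-1}$ and $N=\E Q_-$. Write $a=a_1$ and $q_-=a^\top Q_-a$. For a fixed $u\ne0$, put $U=u^\top Qu$ and $U_-=u^\top Q_-u$. By the Sherman--Morrison formula,
\[
 \Delta:=U_--U=\frac{(a^\top Q_-u)^2}{1+q_-},\qquad
 \theta_1=\frac{a^\top Q_-u}{1+q_-},
\]
where $\theta_j=a_j^\top Qu$. Also $\sum_j\theta_j^2\le U$.

\begin{lemma}\label{lem:variance}
We have $\Var U+\Var U_-\le C\epsilon^2(\E U)^2$ and $0\preceq N-\E Q\preceq C\epsilon N$.
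\end{lemma}

\begin{proof}
The Efron--Stein inequality gives $\Var U\le d\,\E\Delta^2$. All claims therefore follow from
\begin{equation}\label{eq:goal}
 d\,\E\Delta^2\le C\epsilon^2(\E U)^2 .
\end{equation}
By Lemma~\ref{lem:tail} and the Marcinkiewicz--Zygmund inequality in Hilbert space, $\E\|S_--\E S_-\|_F^{20}\le Cd^{10}$. So the event $\mathcal G=\{\|S_--\E S_-\|\le d^{3/4}\}$ fails with probability at most $Cd^{-5}$.

Condition on $a_2,\dots,a_d$ in $\mathcal G$, and write $\E_1$ for the expectation over $a$. Set
\[
 h=|a^\top Q_-u|/\sqrt{U_-},\qquad\psi=(1+q_-)^{-2}.
\]
On $\mathcal G$ we have $Q_-(\E S_-)Q_-\preceq(1+d^{3/4})Q_-$. Hence $(d-1)\E_1h^2\le1+d^{3/4}$, and $\gamma(h>\epsilon)\le d^{-1/5}$. By \eqref{eq:modulus}, a step of length at most $4/r$ changes each of $h$ and $\sqrt{1+q_-}$ by at most $\epsilon$. For $s\ge\epsilon$ and $\lambda>0$, Lemma~\ref{lem:expand} therefore yields
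\[
 \gamma(h>s+\epsilon,\ \psi>\lambda)\le e^{-2}\,\gamma\big(h>s,\ (1+\epsilon)^4\psi>\lambda\big).
\]
Integrating over $\lambda$ gives $\E_1\psi1_{h>s+\epsilon}\le\frac12\E_1\psi1_{h>s}$. Consequently
\[
 \E_1\psi h^4\le\epsilon^2\E_1\psi h^2+\sum_{k\ge1}(k+1)^4\epsilon^4\,2^{1-k}\,\E_1\psi1_{h>\epsilon}\le C\epsilon^2\E_1\psi h^2 .
\]
This says that $\E_1\Delta^2\le C\epsilon^2\E_1[U_-\theta_1^2]$ on $\mathcal G$.

Now $U_-\theta_1^2\le U\theta_1^2+\Delta^2$, and $d\,\E[U\theta_1^2]\le\E U^2$ by exchangeability. Off $\mathcal G$ we use $\Delta\le\|u\|^2$. Altogether,
\[
 d\,\E\Delta^2\le C\epsilon^2\big(\E U^2+d\,\E\Delta^2\big)+Cd^{-4}\|u\|^4 .
\]
Here $\E U^2\le(\E U)^2+d\,\E\Delta^2$, and $\E U\ge u^\top(I+dK)^{-1}u\ge c\|u\|^2/d$ by Jensen's inequality. Absorbing the terms $d\,\E\Delta^2$ into the left side gives \eqref{eq:goal}.
\end{proof}

\subsection{Perturbation}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
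Take $t$ from Lemma~\ref{lem:isolation}, and put $\tilde M=\F(N)$ and $\bar q=a^\top Na$. The identities
\[
 I=\E Q+d\,\E\frac{aa^\top Q_-}{1+q_-},\qquad
 \tilde M^{-1}N=N+d\,\E\frac{aa^\top Q_-}{1+\bar q}
\]
give
\[
 u^\top(N-\tilde M)u=u^\top\tilde M(N-\E Q)u+d\,\E\Big[(u^\top\tilde Ma)\,\frac{q_--\bar q}{1+\bar q}\,\theta_1\Big].
\]
Lemma~\ref{lem:variance}, applied conditionally on $a$, gives $\E[(q_--\bar q)^2\mid a]\le C\epsilon^2\bar q^2$. Also $d\,\E\theta_1^2\le u^\top Nu$. Applying Cauchy--Schwarz to both terms,
\begin{equation}\label{eq:pert}
 |u^\top(N-\tilde M)u|\le C\epsilon\,(u^\top Nu)^{1/2}\Big(u^\top\tilde Mu+\int(u^\top\tilde Ma)^2\dmu\Big)^{1/2}.
\end{equation}

To bound the integral, note that
\[
 q_-=\min_{v}\Big(\Big\|a-\sum_{j\ge2}v_ja_j\Big\|^2+\|v\|^2\Big)\le\min\Big(\|a\|^2,\ 1+\min_{j\ge2}\|a-a_j\|^2\Big).
\]
For $z\in\Omega$, the probability that no $a_j$ with $j\ge2$ lies within $t$ of $a(z)$ is at most $e^{-\|a(z)\|^2/2}$. Thus $\bar q\le2+t^2$ on $\Omega$, and
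\[
 \int aa^\top\dmu\preceq(3+t^2)\int\frac{aa^\top}{1+\bar q}\dmu+\tfrac14I\preceq4t^2\tilde M^{-1}.
\]
Insert this in \eqref{eq:pert} and use $|\log(x/x')|\le|x-x'|/\sqrt{xx'}$. We find that the hypothesis of Lemma~\ref{lem:stable} holds with $\zeta=Ct\epsilon$. In every case of (C2) we have $t^2\epsilon\to0$. Lemmas~\ref{lem:stable} and \ref{lem:variance} now prove the theorem with $\varepsilon_d=Ct^2\epsilon$, and Lemma~\ref{lem:isolation} gives the stated rates.
\end{proof}

\section{Proof of Asymptotic Equivalence for the Test Error}\label{sec:test}

\subsection{The Deterministic Equivalent as a Ridge Regression}

Let $\mathcal P=\bigoplus_{k\ge1}L^2(\mu^{\otimes k})$ and $\mathcal H=\R\oplus\mathcal P$. An element of $\R^n\otimes\mathcal H$ is a sequence of $\R^n$-valued functions of $(z_1,\dots,z_k)$, indexed by the level $k\ge0$. We identify $\R^n$ with level $0$. For $\theta\in\mathcal P$ define
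\begin{equation}\label{eq:T}
 (T_a\theta)_k=a(z_k)\,\theta_k(z_1,\dots,z_k)+\int a(z)\,\theta_{k+1}(z_1,\dots,z_k,z)\dmu(z),
\end{equation}
where the first term is absent for $k=0$. This construction comes from the Fock space model of free Poisson variables \cite{Speicher}. The second term is an operator of norm at most $\|\int aa^\top\dmu\|^{1/2}$. The first has norm at most $\sup\|a\|$, which may be infinite. The domain of $T_a$ consists of those $\theta$ for which the first term is square integrable.

\begin{lemma}\label{lem:tree}
The minimum of $\|y-T_a\theta\|^2+\|\theta\|^2$ equals $y^\top My$. The minimizer $\theta$ satisfies $\|\hat y-T_{\hat a}\theta\|^2=\bar E$.
\end{lemma}

\begin{proof}
Define recursively
\begin{equation}\label{eq:recursion}
 \rho_0=My,\qquad\theta_k=\frac{a(z_k)^\top\rho_{k-1}}{1+q(z_k)},\qquad\rho_k=-\theta_k\,Ma(z_k).
\end{equation}
Then $\int\rho_k\rho_k^\top\dmu^{\otimes k}=\cS^k(\rho_0\rho_0^\top)\to0$. By \eqref{eq:dyson}, the numbers $p_k=\int\rho_k^\top M^{-1}\rho_k\dmu^{\otimes k}$ satisfy
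\[
 p_{k-1}=\|\rho_{k-1}\|^2+\int\theta_k^2\,(1+q(z_k))\dmu^{\otimes k}=\|\rho_{k-1}\|^2+\|\theta_k\|^2+p_k .
\]
Summing over $k$ gives $\|\rho\|^2+\|\theta\|^2=p_0=y^\top My$.

For this $\theta$, the integral in \eqref{eq:T} equals $(M^{-1}-I)\rho_k$. Hence $\rho=y-T_a\theta$. Moreover $a(z_k)^\top(\rho_k+\rho_{k-1})=\theta_k$, so $\langle\rho,T_ah\rangle=\langle\theta,h\rangle$ for all $h$ in the domain. This is the normal equation, and $\theta$ is the minimizer.

The test residual $\hat\rho=\hat y-T_{\hat a}\theta$ has components
\begin{equation}\label{eq:testres}
 \hat\rho_0=\hat y-\Pi y,\qquad\hat\rho_k=-\theta_k\,(\hat a-\Pi a)(z_k).
\end{equation}
For symmetric $W$, put $I_k(W)=\int\theta_k^2\,(a^\top Wa)(z_k)\dmu^{\otimes k}$ and $I_0(W)=y^\top Wy$. Integrating out the last variable shows that $\|\hat\rho_{k+1}\|^2=I_k(V_0)$ and $I_{k+1}(W)=I_k(\cS(W))$. Thus $\|\hat\rho_{k+1}\|^2=y^\top\cS^k(V_0)y$, and \eqref{eq:series} gives $\|\hat\rho\|^2=\bar E$.
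\end{proof}

\subsection{Reduction to the Anisotropic Law}

We use the familiar device of adding a small multiple of the test error to the objective. Let $(T,\hat T)$ be either $(A,\hat A)$, or $(T_a,T_{\hat a})$ on their common domain. For $0\le s\le1$ set
\[
 \cL(s)=\min_\theta\big(\|y-T\theta\|^2+s\|\hat y-\hat T\theta\|^2+\|\theta\|^2\big).
\]
Let $\theta$ be the minimizer at $s=0$, let $\hat\rho=\hat y-\hat T\theta$, and put
\[
 \Xi=\sup_{h\ne0}\frac{\langle\hat\rho,\hat Th\rangle^2}{\|Th\|^2+\|h\|^2}.
\]
At $\theta+h$ the objective equals $\cL(0)+\|Th\|^2+\|h\|^2+s\|\hat\rho-\hat Th\|^2$. Therefore
\[
 0\le\|\hat\rho\|^2-\frac{\cL(s)-\cL(0)}s\le s\,\Xi .
\]
We keep the notation $\cL,\Xi$ for the random problem and write $\bar\cL,\bar\Xi$ for the deterministic one. By Lemma~\ref{lem:tree},
\begin{equation}\label{eq:reduction}
 |\Et-\bar E|\le s(\Xi+\bar\Xi)+\frac{|\cL(s)-\bar\cL(s)|+|\cL(0)-\bar\cL(0)|}{s}.
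\end{equation}
Consider the stacked feature $(a,\sqrt s\,\hat a)$. Then $\cL(s)$ is the quadratic form of its resolvent at $(y,\sqrt s\,\hat y)$. By Lemma~\ref{lem:tree} again, $\bar\cL(s)$ is the same form of the solution of its Dyson equation. Section~\ref{sec:law} thus gives $\E|\cL(s)-\bar\cL(s)|\le C\varepsilon_d$, uniformly in $s$ and in the data. Choosing $s=\sqrt{\varepsilon_d}$, we see that Theorem~\ref{thm:test} follows once
\begin{equation}\label{eq:tight}
 \Xi+\bar\Xi=O_{\Prob}(1).
\end{equation}

\subsection{Random Splits}

\begin{lemma}\label{lem:split}
Let $T_1,\dots,T_{n+\hat n}$ be operators of norm at most $R$ between two real Hilbert spaces, and let $y_i$ be labels in the second space. Use a uniformly random set of $n$ indices for training and the remaining $\hat n\le\kappa n$ for testing. Then $\E\,\Xi\le C(R,\kappa)\sum_i\|y_i\|^2$.
\end{lemma}

\begin{proof}
For a training set $J$,
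\[
 \Xi=\sum_{i,k\notin J}\langle\hat\rho_i,\Gamma_{ik}\hat\rho_k\rangle,\qquad\Gamma_{ik}=T_i(I+T_J^*T_J)^{-1}T_k^* ,
\]
where $T_J$ stacks the operators indexed by $J$. Let $\xi(J,S)$ be the sum of the terms with $\{i,k\}=S$. For $j=1,2$, double counting gives
\[
 \E\sum_{S\subset J^c,\,|S|=j}\xi(J,S)=\binom{\hat n}{j}\binom{n+j}{j}^{-1}\,\E\sum_{S\subset U,\,|S|=j}\xi(U\setminus S,S),
\]
where $U$ is a uniformly random set of size $n+j$. The prefactor is at most $\kappa^j$. It remains to bound the last sum for a fixed $U$.

Let $G=(I+T_UT_U^*)^{-1}$. For the training set $U\setminus S$, the Schur complement formula gives
\[
 P:=(G_{SS})^{-1}=I+\Gamma_{SS},\qquad\hat\rho_S=P\,(Gy_U)_S .
\]
In particular $\|P\|$ and $\|G_{ii}^{-1}\|$ are at most $1+2R^2$. Put $v_i=G_{ii}^{-1}(Gy_U)_i$ and $v_i'=G_{ii}^{-1}v_i$. These vectors do not depend on $S$, and $\|v\|+\|v'\|\le C\|y_U\|$. If $S=\{i\}$, then $0\le\xi\le R^2\|v_i\|^2$, which settles the case $j=1$.

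If $|S|=2$, split $G_{SS}=D+F$ into its diagonal and off-diagonal blocks, and let $P^\circ$ be the off-diagonal part of $P$. Expanding $P=(D+F)^{-1}$ once and twice gives
\[
 \hat\rho_S=v_S-PFv_S,\qquad P^\circ=D^{-1}(-F+FP^\circ F)D^{-1}.
\]
Since $\xi=\langle\hat\rho_S,P^\circ\hat\rho_S\rangle$, it follows that
\[
 \big|\xi+\langle v'_S,Fv'_S\rangle\big|\le C\big(\|Fv_S\|^2+\|Fv'_S\|^2\big).
\]
We now sum over pairs, using $0\preceq G\preceq I$:
\[
 \Big|\sum_S\langle v'_S,Fv'_S\rangle\Big|=\Big|\langle v',Gv'\rangle-\sum_i\langle v_i',G_{ii}v_i'\rangle\Big|\le\|v'\|^2,
 \qquad\sum_S\|Fv_S\|^2=\sum_{i\ne k}\|G_{ki}v_i\|^2\le\|v\|^2 .
\]
The second bound holds for $v'$ as well, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test} under \textup{(C3a)}]
For $x_i$ in the pool, let $g_i=n^{-1/2}\sigma(x_i^\top w)$. By Lemma~\ref{lem:tail}, the variables $\sqrt n\,g_i$ are uniformly sub-Gaussian.

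Suppose first that $|\sigma|\le\sqrt n$. Then $\|T_{g_i}\|\le1+(d\,\E g_i^2)^{1/2}\le C$. By Bernstein's inequality and a union bound, the random rows $(g_i(z_j))_{j\le d}$ also all have norm at most $C$, with probability tending to one. Apply Lemma~\ref{lem:split} to the deterministic problem, and to the random one conditionally on the weights. The different normalization of the test set multiplies $\Xi$ by $(n/\hat n)^2\le\kappa^2$. This proves \eqref{eq:tight}.

For general $\sigma$, clip it at $\pm\sqrt n$, which preserves the hypotheses. The features change on a set of $\mu$-mass at most $Cdne^{-cn}\le e^{-c'd}$. So $\Et$ changes with exponentially small probability, and $\bar E$ changes by an exponentially small amount by Lemma~\ref{lem:crude}.
\end{proof}

\subsection{Relatively Bounded Test Features}

\begin{proof}[Proof of Theorem~\ref{thm:test} under \textup{(C3b)}]
In the random problem, $\|\hat Ah\|^2\le(\kappa^2+\|\hat A-HA\|^2)(\|Ah\|^2+\|h\|^2)$ for every $h$. As $\|A\theta\|$ and $\|\theta\|$ are at most $\|y\|$, we get $\Xi\le C(1+\|\hat A-HA\|)^4=O_{\Prob}(1)$.

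For the deterministic problem, put $b=\hat a-Ha$. Then $\|\int bb^\top\dmu\|\le\kappa$ by Jensen's inequality. The identity
\begin{equation}\label{eq:Pisplit}
 \Pi=H(I-M)+\int\frac{ba^\top M}{1+q}\dmu,
\end{equation}
with Cauchy--Schwarz and \eqref{eq:ward}, gives $\|\Pi\|\le\kappa+\sqrt\kappa$. With probability at least $1/2$, all $d$ columns of $\hat A-HA$ have squared norm at most $2\kappa$. Hence $\mu(\|b\|^2>2\kappa)\le1$. By Lemma~\ref{lem:expand} with $s=2$, there is a constant $R$ such that $D=\{\|b\|>R\}$ has $\mu(D)\le e^{-r}$.

Write $T_{\hat a}=HT_a+T'+T''$, where $T''$ multiplies level $k$ by $(b1_D)(z_k)$. Then $\|T'\|\le R+\sqrt\kappa$. By \eqref{eq:recursion}, $\theta_k^2\le\|a(z_k)\|^2\|\rho_{k-1}\|^2$ pointwise, and $\|\rho\|\le\|y\|$. Using also \eqref{eq:testres},
\begin{align*}
 \|T''\theta\|^2&\le\|y\|^2\int_D\|a\|^2\|b\|^2\dmu,\\
 \langle\hat\rho,T''h\rangle^2&\le\|h\|^2\|y\|^2\int_D\|a\|^2\|b\|^2\|\hat a-\Pi a\|^2\dmu .
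\end{align*}
Both integrals tend to zero by Lemma~\ref{lem:tail}. The first bound shows that $\|\hat\rho\|\le C$. The second then gives $|\langle\hat\rho,T_{\hat a}h\rangle|\le C(\|T_ah\|+\|h\|)$. So $\bar\Xi\le C$, which proves \eqref{eq:tight}.
\end{proof}

\subsection{Gaussian Equivalence}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
The map $g=(a,\hat a)$ is $\lambda$-Lipschitz in $z$, with $\lambda r\to0$. For $0\preceq W\preceq I$, Gaussian concentration of $\|W^{1/2}g\|$ gives
\begin{equation}\label{eq:qf}
 |g^\top Wg-\E g^\top Wg|\le C\lambda r
\end{equation}
outside a set of probability $d^{-100}$. Such a set is negligible in all the integrals below, even in relative terms, because $M\succeq I/(Cd)$.

Let $\alpha'=(1+\tr KM)^{-1}\in[c,1]$. By \eqref{eq:qf} and \eqref{eq:dyson}, $M^{-1}$ is within a factor $1+o(1)$ of $I+d\alpha'K$ in the Loewner order. Thus
\[
 \alpha'+\tr\big(\alpha'K(I+d\alpha'K)^{-1}\big)=1+o(1).
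\]
As a function of $\alpha'$, the left side has slope at least one and equals $1$ at $\alpha$. Hence $\alpha'=\alpha+o(1)$ and $\|M_0^{-1/2}MM_0^{-1/2}-I\|\to0$. The identity \eqref{eq:Pisplit} has the analogue $\Pi_0=H(I-M_0)+\alpha\int ba^\top M_0\dmu$. Since $d\alpha M_0^{1/2}KM_0^{1/2}\preceq I$, Cauchy--Schwarz gives $\|\Pi-\Pi_0\|\to0$.

Put $\beta'=\alpha^2\E[\|\hat a-\Pi a\|^2+a^\top Va]$. Applying \eqref{eq:qf} in \eqref{eq:PiV}, and substituting the result in the definition of $\beta'$, we find
\begin{align*}
 \|V-d\beta'M_0KM_0\|&=o(1+\|V\|),\\
 \beta'\big[1-d\alpha^2\tr\big((KM_0)^2\big)\big]&=\alpha^2\E\|\hat a-\Pi_0a\|^2+o(1+\|V\|).
\end{align*}
The bracket is at least $1-\alpha\tr KM_0=\alpha\ge c$. So $\|V\|\le C$ and $\beta'-\beta\to0$, which gives $\bar E-\EG\to0$.

Finally, $\sqrt{\cL(s)}$ is a minimum over $\|\theta\|\le C$ of $C\lambda$-Lipschitz functions of $(z_1,\dots,z_d)$. The function $\|\hat A-HA\|$ is also $C\lambda$-Lipschitz. Since $\lambda^2\log d\to0$, Gaussian concentration and the Borel--Cantelli lemma apply. Almost surely, $\cL(s)-\bar\cL(s)\to0$ for every rational $s\in[0,1]$, and $\limsup\Xi\le C$. Let $d\to\infty$ and then $s\downarrow0$ in \eqref{eq:reduction}.
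\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

At a fixed ridge parameter, continuity of the activation is enough to make the test error deterministic on any randomly split bounded dataset, in the precise sense of (C1)--(C3). A restriction on the operator norm of the data is needed only to reduce the answer to second moments. Three questions remain. We do not know the optimal rate in Theorem~\ref{thm:test}, nor that in Theorem~\ref{thm:law} for unbounded activations and general $\varphi$. For non-affine $\varphi$, we have not treated activations that are both unbounded and non-Lipschitz. It would also be useful to replace (C3b) by a condition on the kernel matrices alone.

\appendix

\section{Preliminary Results}\label{app:prelim}

The Gaussian isoperimetric inequality states that $\gamma(D^s)\ge\Phi(\Phi^{-1}(\gamma(D))+s)$, where $D^s$ is the $s$-neighborhood of a measurable set $D$. See \cite{BLM} for this and for the Gaussian concentration, Poincar\'e, Efron--Stein and Bernstein inequalities.

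\begin{lemma}\label{lem:expand}
If $D^s\subset D'$ and $\gamma(D')\le d^{-1/5}$, then $\gamma(D)\le e^{-sr/2}\gamma(D')$.
\end{lemma}

\begin{proof}
Write $\gamma(D')=\Phi(-x)$. As $\Phi(-r/2)=d^{-1/8+o(1)}$, we have $x\ge r/2$. Isoperimetry gives $\gamma(D)\le\Phi(-x-s)\le e^{-sx}\Phi(-x)$.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that $\|g(z)-g(z')\|\le C(1+\|z-z'\|)$ and $\E\|g\|^2\le C$. Then $\gamma(\|g\|>C'(1+s))\le e^{-s^2/2}$ for $s\ge0$. If $\mu(D)\le2e^{-r}$, then $\int_D(1+\|g\|)^p\dmu\to0$ for each fixed $p$.
\end{lemma}

\begin{proof}
For the tail bound, apply isoperimetry to $\{\|g\|^2\le2C\}$, which has probability at least $1/2$. Now split the integral at $\|g\|=C'(1+3r)$. The lower part is $O(r^pe^{-r})$. The upper part is $O(d\cdot d^{-9/4})$ by Cauchy--Schwarz.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:examples}

The weights are standard Gaussian, possibly with one extra constant coordinate. By taking that constant large, we can add arbitrary offsets to the preactivations while changing the inputs arbitrarily little. Unless stated otherwise, $\sigma(s)=s_+$. For a standard normal $G$, put $v(s)=\Var\,(s+G)_+$. Then $v'(s)=2\,\E(s+G)_+\,\Prob(G<-s)>0$.

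\medskip\noindent\emph{Part (i).}
Take $n=\hat n=d/2$, $x_i=e_0+e_i$ and $\hat x_i=e_0+e_{n+i}$. Let $P$ project onto the all-ones vector, and let $y,\hat y$ be unit vectors in its kernel. Given the weights in direction $e_0$, subtracting conditional means from $A$ and $\hat A$ leaves independent centered sub-Gaussian entries of scale $n^{-1/2}$. These means cancel in $\hat A-PA$. The standard norm bound for such matrices \cite[Section 4.4]{Vershynin} gives (C3b) with $H=P$.

By uniqueness and permutation symmetry,
\[
 M=m(I-P)+m'P,\qquad\Pi=pP,\qquad V=\nu(I-P)+\nu'P .
\]
Both $\|(I-P)a\|^2$ and $\|(I-P)\hat a\|^2$ tend to $v(z_0)$, while $\|P(\hat a-a)\|\to0$ and $\|Pa\|$ has a positive limit. These limits hold in every $L^k$ with $k<\infty$. Hence \eqref{eq:dyson} and \eqref{eq:PiV} give $m'=O(1/d)$, $p\to1$ and $\nu'=O((1+\nu)/d)$. With $\xi=mv(z_0)/(1+mv(z_0))$, the limiting equations are
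\[
 2\,\E\xi=1-\delta m,\qquad\nu=2(1+\nu)\,\E\xi^2 .
\]
Therefore $\bar E=1+\nu\to(1-2\E\xi^2)^{-1}$. As $\delta\downarrow0$, $m$ increases to the finite root of $\E\xi=1/2$, and this limit tends to $2/(1-4\Var\xi)>2$. The computation for $\EG$ is the same with $v(z_0)$ replaced by its mean, and gives $2$. So the two limits differ for every sufficiently small fixed $\delta$.

\medskip\noindent\emph{Part (ii).}
Take $n=d$, $\hat X=X$ and $\hat y=y=e_1$. Let the preactivations be $\lambda(z_1-r)$ for the first point and $z_1/r+z_i$ for $2\le i\le n$, where $\lambda^2\E(z_1-r)_+^2=1$. Then $\lambda^2=d^{1/2+o(1)}$ and $\|X\|^2\sim n/\log d$.

Let $f$ be the unit vector proportional to $e_2+\dots+e_n$, and put $g=e_1^\top a$. By symmetry, $M$ preserves the plane spanned by $e_1$ and $f$, and is a scalar $m_d$ on its complement. On the plane, the diagonal entries of $M^{-1}$ are $\delta+\int g^2/(1+q)\dmu$ and a number of order $d$. The off-diagonal entry is $o(\sqrt d)$ by Cauchy--Schwarz, since $\int g^2\dmu=1$ and $\gamma(g\ne0)\to0$. So the plane contributes $O(g^2+(f^\top a)^2/d)$ to $q$.

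It follows that $q-m_dv(z_1/r)\to0$ in probability, both under $\gamma$ and under the probability measure $g^2\mu$. Under these measures $z_1/r$ tends to $0$ and to $1$, respectively. Thus $m_d\to m$, where $1/m=\delta+v(0)/(1+mv(0))$, and
\[
 M_{11}\to\Big(\delta+\frac1{1+mv(1)}\Big)^{-1},\qquad
 (M_0)_{11}\to\Big(\delta+\frac1{1+mv(0)}\Big)^{-1}.
\]
The second limit follows in the same way, with $q$ replaced by its mean. The two limits differ for every $\delta$.

Here $\Et=-\delta^2\partial_\delta Q_{11}$. Differentiating the equation for $\alpha$ gives $\beta=\delta^2\partial_\delta\alpha$, and hence $\EG=-\delta^2\partial_\delta(M_0)_{11}$. Both errors are bounded uniformly in $d$ and $\delta\ge1$, because $\Et\le1$, $\beta\le\delta$ and $\EG\le1+1/\alpha$. Suppose that $\Et-\EG\to0$ in probability for every $\delta\ge1$. Integrating against $\delta^{-2}\,\mathrm d\delta$ would give $Q_{11}-(M_0)_{11}\to0$ in probability at $\delta=1$. This contradicts Theorem~\ref{thm:law}.

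\medskip\noindent\emph{Part (iii).}
Let all inputs coincide, with preactivation $z-s_d$, and let $u$ be the normalized all-ones vector. Then $u^\top Qu=(\delta+Z)^{-1}$, where $Z=\sum_{j\le d}(z_j-s_d)_+^2$. Choose $s_d$ so that $\E Z=1$. Then $s_d\sim\sqrt2\,r$, and $d\,\E(z-s_d)_+^{2k}\sim c_kr^{2-2k}$ with $c_k>0$. By Lyapunov's theorem, $r(Z-1)$ has a nondegenerate normal limit. So $u^\top Qu$ fluctuates on the scale $1/r$.

\medskip\noindent\emph{Part (iv).}
Take $n=\hat n=d$ in all three examples.

For the first, use the inputs of part (iii) with all labels equal to $1$, but choose $s_d$ so that $\gamma(z>s_d)=1/d$. With $\delta=r^{-2}$ we have $\Et=(1+r^2Z)^{-2}$. This equals $1$ with probability tending to $e^{-1}$. It is at most $1/4$ if some $z_j$ exceeds $s_d+1/r$, an event whose probability is bounded below.

For the second, let $\sigma=\operatorname{sign}$. The pool consists of $n$ copies each of two unit vectors at angle $\pi/d$, labelled $+1$ and $-1$. The number $k$ of features that distinguish them is binomial with parameters $d$ and $1/d$. If $k=0$, the two predictions agree and $\Et\ge1-o_{\Prob}(1)$. If $k\ge1$, coefficients $\pm1/k$ on these features fit the labels exactly, with penalty $\delta/k$. Then the training error is at most $\delta/k$, and $\Et\le\delta/k+o_{\Prob}(1)$. Every fixed value of $k$ has positive limiting probability.

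For the third, let $\sigma(s)=s$, $x_i=e_i$, $\hat x_i=e_0$, $\|y\|=1$ and $\hat y=0$. The estimator $\theta=A^\top Qy$ is independent of the weights in direction $e_0$. So $\Et$ is $\|\theta\|^2$ times an independent $\chi_1^2$ variable. By rotation invariance and the Marchenko--Pastur law, $\|\theta\|^2$ tends to a positive constant. \qed

\end{document}
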